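\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{fact}{Fact}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\iR}{\hat{\mathcal R}}
\newcommand{\fR}{\underline{\hat{\mathcal R}}}
\newcommand{\iK}{\hat K}
\newcommand{\lh}{\hat\ell}
\newcommand{\sX}{\mathsf X}
\DeclareMathOperator{\SYT}{SYT}

\title{Involution Hecke words and Stanley symmetric functions\\ in types B, C, and D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
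\maketitle

\begin{abstract}
Marberg and Pawlowski proved that the involution words for the longest signed permutation are counted by standard tableaux of staircase shape, and conjectured a companion formula in type D. We prove their conjecture. We also extend their theorem to words of every length, by computing the $K$-theoretic involution Stanley symmetric function of the longest element in each of the types B, C, and D. The method applies to all signed involutions. It gives tableau formulas for a noncrossing family of them, and shows that every type C involution Stanley symmetric function is a nonnegative integer combination of Schur $S$-functions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system with Demazure product $\circ$. A sequence $(r_1,\dots,r_m)$ of simple generators is a \emph{Hecke word} for $r_1\circ\dots\circ r_m$, and an \emph{involution Hecke word} for the involution $r_m\circ\dots\circ r_1\circ r_1\circ\dots\circ r_m$. The shortest involution Hecke words for $y$ are its \emph{involution words}. They form a set $\iR(y)$, and their length is denoted $\lh(y)$. These words go back to Richardson and Springer \cite{RS}, and their enumeration was taken up in \cite{HMP}.

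Write $C_n$ for the group of signed permutations of $\{\pm1,\dots,\pm n\}$, with simple generators $t_0=(-1,1)$ and $t_i=(i,i+1)(-i,-i-1)$ for $0<i<n$. Its subgroup $D_n$ has simple generators $t_{1'}=t_0t_1t_0$ and $t_1,\dots,t_{n-1}$. Let $w^A_n$, $w^C_n$, and $w^D_n$ be the longest elements of $S_{n+1}$, $C_n$, and $D_n$, and put
\[\delta_n=(n,n-1,\dots,1)\qquad\text{and}\qquad\rho_n=(n,n-2,n-4,\dots).\]
Our starting point is the following result. Here $\hat G_y$ is the type C involution Stanley symmetric function and $S_\lambda$ is a Schur $S$-function.

\begin{theorem}[{Marberg and Pawlowski \cite[Theorems 1.2 and 1.6]{MP}}]\label{mp-thm}
One has $\hat G_{w_n^C}=S_{\delta_n}$, and therefore $|\iR(w^C_n)|=|\SYT(\delta_n)|$.
\end{theorem}

Our first theorem shows that this count is the lowest case of a formula valid in every length.

\begin{theorem}\label{hecke-thm}
For all $m,n\geq1$, the following sets have the same size: the involution Hecke words of length $m$ for $w_n^C$, the standard set-valued tableaux of shape $\delta_n$ with $m$ entries, and the Hecke words of length $m$ for $w_n^A$.
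\end{theorem}

In type D one \emph{flattens} a word by changing each $t_{1'}$ to $t_1$. Let $\fR(y)$ be the set of flattened involution words for $y$. Let $\fR_*(y)$ be its analogue for involution words twisted by the automorphism $*$ that exchanges $t_1$ and $t_{1'}$. Write $\delta_{n-1}^{(k)}$ for $\delta_{n-1}$ with the part $k$ repeated. The next statement is \cite[Conjecture 6.2]{MP}.

\begin{theorem}\label{d-thm}
If $n\geq3$ then $|\fR(w_n^D)|=\bigl|\SYT\bigl(\delta_{n-1}^{(\lfloor n/2\rfloor)}\bigr)\bigr|$ and $|\fR_*(w_n^D)|=\bigl|\SYT\bigl(\delta_{n-1}^{(\lceil n/2\rceil-1)}\bigr)\bigr|$.
\end{theorem}

Both results come from generating functions $\iK^B_y$, $\iK^C_y$, $\iK^D_y$ for involution Hecke words, defined in Section~\ref{stanley-sect}. They depend on a parameter $\beta$, and $\iK^C_y$ becomes $\hat G_y$ at $\beta=0$. Let $GS_\lambda$ and $GP_\mu$ denote the $K$-theoretic Schur $S$- and $P$-functions.

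\begin{theorem}\label{main-thm}
For $n\geq2$ we have
\[\iK^B_{w_n^C}=GP_{\rho_n}\,GP_{\rho_{n-1}},\qquad \iK^C_{w_n^C}=GS_{\delta_n},\qquad \iK^D_{w_n^D}=\bigl(GP_{\rho_{n-1}}\bigr)^2 .\]
\end{theorem}

The longest elements belong to a family of \emph{noncrossing} involutions, and we find tableau formulas for all of these (Theorems~\ref{nc-thm} and \ref{flat-thm}). For an arbitrary involution we obtain a positive expansion.

\begin{theorem}\label{pos-thm}
Let $y\in C_n$ be an involution. There are nonnegative integers $c_{y\lambda}$ and $c_{y\mu\nu}$ with
\[\iK^C_y=\sum_{\lambda\subseteq\delta_n}c_{y\lambda}\,\beta^{|\lambda|-\lh(y)}GS_\lambda
\quad\text{and}\quad
\iK^B_y=\sum_{\mu\subseteq\rho_n,\ \nu\subseteq\rho_{n-1}}c_{y\mu\nu}\,\beta^{|\mu|+|\nu|-\lh(y)}GP_\mu GP_\nu .\]
Moreover, $2^{\lfloor n/2\rfloor}\iK^D_y|_{\beta=0}$ is a nonnegative integer combination of Schur $S$-functions.
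\end{theorem}

In particular $\hat G_y$ lies in the cone spanned by the $S_\lambda$. This cone is smaller than the cone of Schur $Q$-functions, since it omits $Q_{(2,1)}$. The theorem thus answers the positivity question in \cite[\S6.2]{MP}. It is remarked there that $\hat G_y$ is usually not Schur $S$-positive. That can happen in the basis indexed by strict partitions, as in $\hat G_{\bar3\bar2\bar1}=S_{(2,2)}=S_{(3,1)}-S_{(4)}$, so it matters that all partitions are allowed here. Proposition~\ref{geom-prop} supplies a geometric interpretation of the kind requested in \cite[\S6.1]{MP}.

The proof of Theorem~\ref{mp-thm} in \cite{MP} combines transition formulas with the classification of atoms in \cite{HM}. We use neither. Instead we show that divided differences, applied to one explicit vector, satisfy the relations of Hansson and Hultman \cite{HH} for involution words. The vector is a Schubert class on a Grassmannian or on a product of two orthogonal Grassmannians. For the last identity in Theorem~\ref{main-thm} it is a determinant of contour integrals.

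Our choice of Schubert class was suggested by Wyser's observation \cite{Wyser} that noncrossing clans give Richardson varieties, together with Brion's formula \cite{Brion1} for the classes of symmetric orbit closures. Marberg \cite{Marberg} has described the terms of that formula in all classical types. As far as we recall, an early version of \cite{Marberg} also conjectured formulas for involution Stanley symmetric functions of longest elements. We therefore claim the proofs of the $\beta=0$ identities, but not priority for their statements.

\section{Preliminaries}

\subsection{Signed involutions}

Fix a type B, C, or D. Let $\Sigma_n$ be the set of simple generators of $C_n$ in the first two cases and of $D_n$ in the third. In every type, $\I_n$ is the set of involutions in $C_n$. We regard $C_n\subset C_{n+1}$ and use the subscript $\infty$ for unions. In one-line notation $\bar i$ means $-i$, and $\ell_0(y)$ is the number of $i>0$ with $y(i)<0$.

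For $y\in\I_n$ and $s\in\Sigma_n$, put $y\ltimes s=ys$ if $sy=ys$, and $y\ltimes s=sys$ otherwise. The generators $t_0$, $t_i$, and $t_{1'}$ are \emph{ascents} of $y$ when, respectively,
\[y(1)>0,\qquad y(i)<y(i+1),\qquad y(1)+y(2)>0,\]
and are \emph{descents} otherwise. The \emph{base} of $y$ is $e=t_0$ if the type is D and $y\notin D_n$, and is $e=1$ in all other cases. Given a word in $\Sigma_n$, start at $e$ and read the letters from left to right, applying $\ltimes s$ if $s$ is an ascent and doing nothing if not. The word is an involution Hecke word for $y$ if this process ends at $y$. It is an involution word if, in addition, every letter was an ascent.

When $e=1$ this agrees with the definitions in the introduction. When $e=t_0$ it gives the $*$-twisted words for $t_0y\in D_n$. In particular $\fR_*(w_n^D)=\fR(t_0w_n^D)$.

Negation on $\I_n$ commutes with $\ltimes$ and exchanges ascents with descents. Define the \emph{top} of $y\in\I_n$ to be the negative $\omega$ of the base of $-y$. An involution word for $-y$ is then the same thing as a sequence of descents leading from $\omega$ to $y$, and $\lh(y)+\lh(-y)=\lh(\omega)$.

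We abbreviate $t_i$ to $i$ inside words.

\begin{theorem}[{Hansson and Hultman \cite[Theorem 1.2 and \S4]{HH}}]\label{hh-thm}
Any two involution words for the same element of $\I_n$ are connected by braid moves and the following changes of an initial segment:
\begin{itemize}
\item[(a)] $(i,i+1)\leftrightarrow(i+1,i)$, where $i\geq1$ if $e=1$ and $i\geq2$ if $e=t_0$;
\item[(b)] in types B and C, $(0,1,0)\leftrightarrow(1,0,1)$ and $(0,1,2,0,1,0)\leftrightarrow(0,1,2,1,0,1)$;
\item[(c)] in type D with $e=t_0$, $(1)\leftrightarrow(1')$ and $(1,2,1,1')\leftrightarrow(2,1,1',2)$;
\item[(d)] in type D with $e=1$, $(1',2)\leftrightarrow(2,1')$ and $(1,1',2,3,1,2,1,1')\leftrightarrow(1,1',2,3,2,1,1',2)$.
\end{itemize}
\end{theorem}

For the parabolic subgroups of twisted type $A_3$, type $B_3$, and type $D_4$, one may use any two involution words for the longest element such that exactly one ends in the central node; see the start of \cite[\S4]{HH}. The list above makes a convenient choice.

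\begin{definition}
Given $y\in\I_n$, join $p$ to $-y(p)$ by an \emph{arc} whenever these integers differ. If $y(p)=-p$, call $p$ \emph{negated}. We say that $y$ is \emph{noncrossing} if there are no arcs $\{p,q\}$ and $\{p',q'\}$ with $p<p'<q<q'$.
\end{definition}

This property does not depend on $n$, and it holds for all bases and tops. An arc $\{-i,j\}$ with $i\neq j$ both positive crosses its mirror image. Hence a noncrossing $y$ has no $i$ with $0<i<y(i)$.

\subsection{Symmetric functions}

Write $x\oplus x'=x+x'+\beta xx'$ and $x\ominus x'=(x-x')/(1+\beta x')$, and let $\bar x=0\ominus x$.

A \emph{marked set-valued tableau} fills the boxes of a diagram with nonempty finite subsets of $\{1'<1<2'<2<\cdots\}$. Every entry must be at most the entries of the boxes to its right and below it. A primed letter may occur in at most one box of each row, and an unprimed letter in at most one box of each column. The weight of a tableau is $\beta^{\#\text{entries}-\#\text{boxes}}$ times a factor $z_j$ for each entry $j$ or $j'$. A \emph{standard set-valued tableau} with $m$ entries uses each of $1,\dots,m$ once and has no other entries.

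The sum of weights over the Young diagram of $\lambda$ is $GS_\lambda$ \cite{LM}, which equals $S_\lambda$ at $\beta=0$. The sum over the shifted diagram of a strict partition $\mu$, with no primes on the main diagonal, is $GP_\mu$. If $\mu$ has $l$ parts then, by \cite[Definition 2.1 and Theorem 9.1]{IN},
\begin{equation}\label{in-eq}
GP_\mu(z_1,\dots,z_r)=\sum_{k_1,\dots,k_l\text{ distinct}}\ \prod_{i=1}^l z_{k_i}^{\mu_i}\prod_{j\notin\{k_1,\dots,k_i\}}\frac{z_{k_i}\oplus z_j}{z_{k_i}\ominus z_j}.
\end{equation}

\subsection{Stanley symmetric functions}\label{stanley-sect}

Take noncommuting symbols $u_s$ and put $h_i=1+zu_{t_i}$. Following \cite{FK,KN}, define
\[\sX(z)=h_{n-1}\cdots h_2\cdot
\begin{cases}h_1h_0h_1&\text{(type B)}\\ h_1h_0h_0h_1&\text{(type C)}\\ h_{1'}h_1&\text{(type D)}\end{cases}
\quad\cdot h_2\cdots h_{n-1}.\]

\begin{definition}
For $y\in\I_n$, expand $\sX(z_1)\sX(z_2)\cdots$ and replace each $u_{r_1}\cdots u_{r_m}$ by $\beta^{m-\lh(y)}$ if $(r_1,\dots,r_m)$ is an involution Hecke word for $y$, and by zero if not. The result is $\iK_y$, with a superscript for the type when needed.
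\end{definition}

This series is independent of $n$. At $\beta=0$ it is the sum of the Stanley symmetric functions \cite{BH,FK} of the atoms of $y$, so that $\iK^C_y|_{\beta=0}=\hat G_y$. For a word $a$, let $o(a)$ count its letters $t_0$ in type B and its letters $t_1,t_{1'}$ in type D. Let $o(a)=0$ in type C. The linear term of $\sX(z)$ shows that
\begin{equation}\label{coef-eq}
[z_1z_2\cdots z_m]\,\iK_y=\beta^{m-\lh(y)}\sum_a2^{m-o(a)},
\end{equation}
where $a$ ranges over the involution Hecke words for $y$ of length $m$.

\section{Divided differences}

Let $R=\mathbb Q[\beta][x_i,(1+\beta x_i)^{-1}:i\geq1]$. We allow $\beta$ to be specialized to a number. Set $x_{-i}=\bar x_i$ and let $C_\infty$ act by $w(x_i)=x_{w(i)}$. To the simple generators we attach the elements
\[\alpha_i=x_{i+1}\ominus x_i\ \ (i\geq1),\qquad \alpha_{1'}=x_1\oplus x_2,\qquad
\alpha_0=\begin{cases}x_1&\text{(type B)}\\ x_1\oplus x_1&\text{(type C).}\end{cases}\]
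In this section $\N$ is a torsion-free $R$-module with a semilinear action of $C_\infty$. We assume that $(t_0-1)\N\subseteq x_1\N$ and that $(s-1)\N\subseteq\alpha_s\N$ for all $s\in\Sigma_\infty$. Define operators on $\N$ by
\[u_s=\alpha_s^{-1}(s-1)\qquad\text{and}\qquad\pi_s=u_s-\beta .\]
The $\pi_s$ satisfy the braid relations and $\pi_s^2=-\beta\pi_s$, since these are Demazure's identities in the twisted group algebra of $C_\infty$ over the fraction field of $R$. Also $\pi_{1'}=t_0\pi_1t_0$. If $v\in\N$ is fixed by $t_i$, where $i\geq1$, then
\begin{equation}\label{basic-eq}
\pi_iv=-\beta v,\qquad \pi_i(x_iv)=v,\qquad \pi_i\bigl((1+\beta x_i)v\bigr)=0 .
\end{equation}

Consider vectors $v_y\in\N$ indexed by the noncrossing $y\in\I_\infty$. In type D we also allow a family indexed only by those $y$ in $D_\infty$, and then all statements refer to such $y$. Below, $v_{\bar1\bar2\cdots}$ and $v_{12\cdots}$ refer to two involutions that differ only in the entries shown, and similarly for other prefixes.

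\begin{definition}
The family $(v_y)$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(N1)] If $i\geq1$, $t_i$ is a descent of $y$, and $i$ or $i+1$ is negated, then $\pi_iv_y=v_{y\ltimes t_i}$.
\item[(N2)] In types B and C, $\pi_0v_{\bar1\cdots}=v_{1\cdots}$ and $\pi_1\pi_0\pi_1v_{\bar1\bar2\cdots}=v_{12\cdots}$.
\item[(N3)] In type D, $t_0v_y=v_y$ whenever $y(1)=\pm1$, and
\[\pi_{1'}\pi_1v_{\bar1\bar2\cdots}=v_{12\cdots},\qquad \pi_2\pi_{1'}\pi_1\pi_2v_{1\bar2\bar3\cdots}=v_{123\cdots}.\]
\end{itemize}
\end{definition}

The step in (N1) either joins two adjacent negated points by an arc, or stretches an arc over an adjacent negated point. So it preserves the noncrossing property, as do the other steps.

\begin{proposition}\label{ext-prop}
An admissible family extends to a family $(F_y)_{y\in\I_\infty}$ in $\N$ such that
\begin{equation}\label{rec-eq}
\pi_sF_y=\begin{cases}F_{y\ltimes s}&\text{if $s$ is a descent of $y$,}\\ -\beta F_y&\text{if $s$ is an ascent of $y$.}\end{cases}
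\end{equation}
\end{proposition}

\begin{proof}
Fix $n$. For $y\in\I_n$ with top $\omega$, choose an involution word $(r_1,\dots,r_k)$ for $-y$ and set $F_y=\pi_{r_k}\cdots\pi_{r_1}v_\omega$. To see that the choice is irrelevant, we check that the two sides of each move in Theorem~\ref{hh-thm} act equally on $v_\omega$.

For (a), both sides consist of steps (N1). For (b), the word $(0,1,0)$ passes through $\bar1\bar2,\ 1\bar2,\ \bar12,\ 12$ by (N1) and (N2), and $(1,0,1)$ has the same effect by (N2). The prefix $(0,1,2)$ takes $v_{\bar1\bar2\bar3\cdots}$ to $v_{\bar1\bar23\cdots}$, where this computation applies again.

For (c), we have $\pi_1v_{1\bar2\cdots}=v_{\bar12\cdots}$. Both vectors are fixed by $t_0$, so $\pi_{1'}$ has the same effect as $\pi_1$. The word $(1,2,1,1')$ takes $v_{1\bar2\bar3\cdots}$ first to $v_{\bar1\bar23\cdots}$ by (N1), and then to $v_{123\cdots}$ by (N3). The word $(2,1,1',2)$ gives the same result by (N3).

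For (d), the first move follows by applying $t_0$ to the case $i=1$ of (a). The prefix $(1,1',2,3)$ takes $v_{\bar1\bar2\bar3\bar4\cdots}$ to $v_{1\bar2\bar34\cdots}$, where the computation for (c) applies again.

So $F_y$ is well defined, and the first case of \eqref{rec-eq} holds for $s\in\Sigma_n$. If $s$ is an ascent of $y$ then $F_y=\pi_sF_{y\ltimes s}$, which gives the second case.

Next we prove $F_y=v_y$ for noncrossing $y$, by induction on $\lh(-y)$. It is enough to reach each noncrossing $y\neq\omega$ from a noncrossing element of $\I_n$ by one of the steps in (N1)--(N3). If $y$ has an arc $\{i,j\}$ with $0<i<j$, take one with $j-i$ minimal. All points inside it are negated, so (N1) leads from $y\ltimes t_i$ to $y$. If there is no such arc, then $y(i)=\pm i$ for all $i$. If $y(i)=-i$ and $y(i+1)=i+1$ for some $0<i<n$, then (N1) again leads from $y\ltimes t_i$ to $y$. What remains is $y=12\cdots k\,\overline{k+1}\cdots\bar n$, with $k\geq1$ in types B and C and $k\geq2$ in type D. This is reached by (N2) or (N3).

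The tops of $\I_n$ are noncrossing elements of $\I_{n+1}$. Hence the constructions for $n$ and $n+1$ agree on these tops, and so on all of $\I_n$.
\end{proof}

The next lemma recovers $\iK_y$ from such a family. The symbols $u_s$ in $\sX(z)$ now act as the operators above, and $z$ commutes with them.

\begin{lemma}\label{taylor-lem}
Let $(F_y)$ satisfy \eqref{rec-eq}, and let $y\in\I_n$.
\begin{itemize}
\item[(a)] Suppose $\epsilon$ is a $\mathbb Q[\beta]$-linear functional with $\epsilon(F_{y'})=1$ if $y'$ is a base and $\epsilon(F_{y'})=0$ otherwise. Then $\iK_y(z_1,\dots,z_r)=\epsilon(\sX(z_1)\cdots\sX(z_r)F_y)$.
\item[(b)] Let $\sigma$ be the transposition $(-n-1,n+1)$. Modulo $x_1,\dots,x_n$, the vector $\sigma F_y$ is obtained from $\sX(z)F_y$ by setting $z=x_{n+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $u_sF_y=F_{y\ltimes s}+\beta F_y$ for a descent $s$, and $u_sF_y=0$ for an ascent. Now $(r_1,\dots,r_m)$ is an involution Hecke word for $y$ exactly when $r_m$ is a descent of $y$ and $(r_1,\dots,r_{m-1})$ is such a word for $y$ or for $y\ltimes r_m$. Part (a) follows by induction on $m$.

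For (b), repeated use of $s=1+\alpha_su_s$ gives the familiar expansion (compare \cite{Billey})
\begin{equation}\label{ajs-eq}
s_1\cdots s_kF=\sum_{j_1<\dots<j_p}\gamma_{j_1}\cdots\gamma_{j_p}\,u_{s_{j_1}}\cdots u_{s_{j_p}}F,\qquad\gamma_j=s_1\cdots s_{j-1}(\alpha_{s_j}).
\end{equation}
In types B and C apply this to $\sigma=t_n\cdots t_1t_0t_1\cdots t_n$. In type D write $\sigma=t_0\cdot t_n\cdots t_2t_{1'}t_1t_2\cdots t_n$, and note that the factor $t_0$ acts trivially modulo $x_1$. Each $\gamma_j$ reduces to $z=x_{n+1}$, except that the middle one reduces to $z\oplus z$ in type C. Since $u_0^2=\beta u_0$, we have $1+(z\oplus z)u_0=h_0^2$. Finally, $u_n$ annihilates $F_{y'}$ for all $y'\in\I_n$.
\end{proof}

\section{Binary words}\label{word-sect}

Let $\mathbb I=\mathbb Z$ in type C, with $x_0=0$, and let $\mathbb I=\mathbb Z\setminus\{0\}$ in types B and D. A \emph{binary word} is a sequence $b=(b_p)_{p\in\mathbb I}$ of zeros and ones with $b_p=0$ for $p\ll0$ and $b_p=1$ for $p\gg0$. We usually display only its central letters. Let $\lambda(b)$ be the partition whose parts count, for each letter $1$, the zeros to its right. Let $\mu(b)$ and $\nu(b)$ be the strict partitions with sets of parts
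\[\{i>0:b_{-i}=1\}\qquad\text{and}\qquad\{i>0:b_i=0\}.\]

Let $\M$ be the free $R$-module with basis $\{[b]\}$. For consecutive $p<q$ in $\mathbb I$, define an $R$-linear operator $A_p$ as follows. If $b_pb_q=10$ then $A_p[b]=[b']+\beta[b]$, where $b'$ has these two letters exchanged. Otherwise $A_p[b]=0$. Similarly, let $A^-[b]=[b']+\beta[b]$ if $b_{-1}=1$, and let $A^+[b]=[b']+\beta[b]$ if $b_1=0$. In these two cases $b'$ has the indicated letter changed, and other words are sent to zero. Put $H_p(z)=1+zA_p$, and define semilinear operators by $t_i[b]=H_i(\alpha_i)H_{-i-1}(\alpha_i)[b]$ for $i\geq1$ and
\[t_0[b]=\begin{cases}
(1+x_1A^-)(1+x_1A^+)[b]&\text{(type B)}\\
H_{-1}(x_1)H_0(x_1\oplus x_1)H_{-1}(x_1)[b]&\text{(type C)}\\
H_{-1}(x_1\oplus x_1)[b]&\text{(type D).}\end{cases}\]
That these formulas define an action of $C_\infty$ follows from standard properties of equivariant $K$-theory \cite{KK,MNS}.

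\begin{fact}
Let $G\supset B\supset T$ be a connected complex reductive group, a Borel subgroup, and a maximal torus. Let $\cX$ be a smooth projective $G$-variety. The Weyl group acts semilinearly on $K_T(\cX)=K_B(\cX)$. Let $P_s$ be the minimal parabolic subgroup of a simple reflection $s$. The Demazure operator of $s$ sends the class of a $B$-equivariant sheaf to the pushforward of the induced sheaf on $P_s\times^B\cX$. If $\cX$ is a flag variety of $G$, then the classes $[\cO_Y]$ of the $B$-stable Schubert varieties form a basis, and this operator sends $[\cO_Y]$ to $[\cO_{P_sY}]$.
\end{fact}

The Demazure operator here is $\pi_s$ at $\beta=-1$, where the $1-x_p$ are the coordinate characters of $T$ or their inverses, according to convention. Consider words with $b_p=0$ for $p<-n$ and $b_p=1$ for $p>n$. In types C and D, those with a given number of ones in the remaining positions index the Schubert basis of a Grassmannian of $GL_{2n+1}$ or $GL_{2n}$. By the Fact, the transposition of consecutive $p<q$ sends $[b]$ to $H_p(x_q\ominus x_p)[b]$. Our formulas arise by restricting to the subgroup $C_n$ and setting $x_{-i}=\bar x_i$ and $x_0=0$. In type B, the pairs $(\mu(b),\nu(b))$ index the Schubert basis of $OG(n,2n+1)^2$, and our formulas give the diagonal action.

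Grade $\M$ by $\deg x_i=1$ and $\deg\beta=-1$, with $\deg[b]=|\lambda(b)|$ in types C and D and $\deg[b]=|\mu(b)|+|\nu(b)|$ in type B. The formulas are homogeneous, so the Coxeter relations at $\beta=-1$ imply them for all $\beta$. They also show that $\M$ satisfies the divisibility assumptions of the previous section.

\begin{definition}
For noncrossing $y$, define $b(y)$ as follows. The letter $b_p$ is $0$ if $p$ is the left end of an arc and $1$ if $p$ is the right end. If $p$ is negated or $p=0$, then $b_p=1$ if the number of negated points greater than $|p|$ is even, and $b_p=0$ if it is odd. We write $\lambda^C(y)$ and $\lambda^D(y)$ for $\lambda(b(y))$ in types C and D, write $\mu(y)$ and $\nu(y)$ for $\mu(b(y))$ and $\nu(b(y))$, and put $d(y)=\lfloor\ell_0(y)/2\rfloor$.
\end{definition}

\begin{example}\label{top-ex}
In type C we have $b(\bar3\bar2\bar1)=0110011$, of shape $(2,2)$, and $b(w_n^C)=(10)^n1$, of shape $\delta_n$. Also $\mu(w_n^C)=\rho_n$ and $\nu(w_n^C)=\rho_{n-1}$. In type D,
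\[b(w_n^D)=\begin{cases}(10)^k(01)^k&n=2k\\ (10)^k01(01)^k&n=2k+1,\end{cases}\qquad
b(t_0w_n^D)=\begin{cases}(10)^k11(01)^k&n=2k+1\\ (10)^k1011(01)^k&n=2k+2.\end{cases}\]
The shape is the transpose of $\delta_{n-1}^{(k)}$ in the first pair of cases, and is $\delta^{(k)}_{n-1}$ in the second pair.
\end{example}

\begin{lemma}\label{adm-lem}
The vectors $v_y=[b(y)]$ are admissible in types B and C. The vectors $v_y=2^{-d(y)}[b(y)]$ are admissible in type D when $\beta=0$.
\end{lemma}

\begin{proof}
In the situation of (N1), the two pairs of letters $b_{-i-1}b_{-i}$ and $b_ib_{i+1}$ are, in some order, either $10$ and $01$, or $1c$ and $c0$ for some $c\in\{0,1\}$. So exactly one pair is $10$, and $\pi_i$ changes it to $01$. The result is $b(y\ltimes t_i)$, and $\ell_0(y)$ is unchanged. This proves (N1).

In type C, the formula for $t_0$ gives $\pi_0[101]=[011]$ and $\pi_0[010]=[001]$, which is the first half of (N2). It also gives
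\[\pi_0[110]=(1+\beta x_1)[101]+x_1[011],\qquad\pi_0[100]=(1+\beta x_1)[010]+x_1[001].\]
Therefore
\[\pi_0\pi_1[10101]=(1+\beta x_1)[01011]+x_1[00111],\qquad \pi_0\pi_1[01010]=(1+\beta x_1)[00101]+x_1[00011].\]
The basis vectors on the right are fixed by $t_1$, so \eqref{basic-eq} gives the second half of (N2).

In type B we have $\pi_0[00]=\pi_0[11]=[01]$ and $\pi_1[1001]=\pi_1[0110]=[0101]$. Moreover
\[\pi_0[0101]=(1+\beta x_1)\bigl(\beta[0101]+[0001]+[0111]\bigr)+x_1[0011],\]
so \eqref{basic-eq} again gives (N2).

In type D with $\beta=0$, we have $t_0[10]=[10]+2x_1[01]$, and $t_0$ fixes the words with other central letters. This proves the first claim in (N3). From $\pi_{1'}=t_0\pi_1t_0$ we get
\[\pi_{1'}[0101]=2[0011],\qquad\pi_{1'}[1001]=\pi_{1'}[0110]=[0101]+2x_1[0011].\]
As $\pi_1[1001]=\pi_1[0110]=[0101]$, the second claim follows. For the third, note that $\pi_2$ sends both $[100101]$ and $[010110]$ to $[010101]$. On the four central letters,
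\[\pi_{1'}\pi_1[1010]=\pi_{1'}\bigl([0110]+[1001]+(x_2-x_1)[0101]\bigr)=2[0101]+2(x_1+x_2)[0011],\]
since $t_{1'}$ fixes $x_2-x_1$. Finally, $\pi_2\bigl(2[001011]+2(x_1+x_2)[000111]\bigr)=2[000111]$.
\end{proof}

Let $(F_y)$ be the extension of this family given by Proposition~\ref{ext-prop}. Write $\bar F$ for the result of setting all $x_i=0$ in $F$. Each $\pi_s$ lowers degrees by one and $F_e$ has degree zero, so $F_y$ is homogeneous of degree $\lh(y)$.

\begin{theorem}\label{exp-thm}
The function $\iK_y$ is the image of $\bar F_y$ under the linear map sending $[b]$ to $GP_{\mu(b)}GP_{\nu(b)}$ in type B and to $GS_{\lambda(b)}$ in types C and D. In type D we take $\beta=0$.
\end{theorem}

\begin{proof}
Let $y\in\I_n$ and let $\sigma=(-n-1,n+1)$. The coefficients of $F_y$ involve only $x_1,\dots,x_n$, so they are fixed by $\sigma$.

In types C and D, write $\sigma$ as a product of adjacent transpositions of $\mathbb I$, first in increasing and then in decreasing order, and apply \eqref{ajs-eq} to $\sigma[b]$. Modulo $x_1,\dots,x_n$, each $\gamma_j$ reduces to $z=x_{n+1}$, except for the middle one, which reduces to $z\oplus z$. Hence $\sigma F_y\equiv T(z)\bar F_y$, where
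\[T(z)=\prod_{p\text{ increasing}}H_p(z)\prod_{p\text{ decreasing}}H_p(z).\]
In type B the same congruence holds when $T(z)$ is the tensor square of $\sX(z)$, acting separately on $\mu(b)$ and $\nu(b)$. Lemma~\ref{taylor-lem}(b) now gives $\overline{\sX(z)F_y}=T(z)\bar F_y$ for all $y\in\I_n$.

Let $\epsilon(F)$ be the sum of the coefficients in $\bar F$ of the basis vectors of degree zero. If $\lh(y)>0$ then $\epsilon(F_y)=0$, because $\mathbb Q[\beta]$ has no nonzero elements of positive degree. By Lemma~\ref{taylor-lem}(a),
\[\iK_y(z_1,\dots,z_r)=\epsilon\bigl(T(z_1)\cdots T(z_r)\bar F_y\bigr).\]

It remains to evaluate $\epsilon(T(z_1)\cdots T(z_r)[b])$, which is done as in \cite{Buch}. Read from left to right, a nonzero term builds $\lambda(b)$ from the empty diagram. Each factor $A_p$ either adds a box on a certain diagonal, or selects an existing corner on that diagonal with weight $\beta$. Write $j'$ in the box if the factor is in the first half of $T(z_j)$, and $j$ if it is in the second half. The first half runs through the diagonals from northeast to southwest, and the second half runs back. Thus $j'$ is placed at most once in each row and $j$ at most once in each column. Every marked set-valued tableau arises exactly once, and the sum is $GS_{\lambda(b)}$.

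In type B the same argument applies to each of the two shifted diagrams. The single factor $h_0$ belongs to the second half, so there are no primes on the main diagonal.
\end{proof}

Since $F_y=v_y$ for noncrossing $y$, the following is immediate.

\begin{theorem}\label{nc-thm}
If $y$ is noncrossing then
\[\iK^B_y=GP_{\mu(y)}GP_{\nu(y)},\qquad \iK^C_y=GS_{\lambda^C(y)},\qquad \iK^D_y|_{\beta=0}=2^{-d(y)}S_{\lambda^D(y)}.\]
\end{theorem}

With Example~\ref{top-ex}, this proves the first two identities in Theorem~\ref{main-thm}.

\begin{proof}[Proof of Theorem~\ref{hecke-thm}]
The coefficient of $z_1\cdots z_m$ in $GS_\lambda$ is $2^m\beta^{m-|\lambda|}$ times the number of standard set-valued tableaux of shape $\lambda$ with $m$ entries. By \eqref{coef-eq} and Theorem~\ref{nc-thm}, these tableaux are equinumerous with the involution Hecke words of length $m$ for any noncrossing $y$ with $\lambda^C(y)=\lambda$. Take $y=w_n^C$. The equality with the number of Hecke words for $w_n^A$ is known: the stable Grothendieck polynomial of $w_n^A$ is that of $\delta_n$ \cite{Buch,BKSTY}.
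\end{proof}

\section{Positivity}

We need one more result from the literature.

\begin{theorem}[{Brion \cite[Theorem 1 and the extension stated in the introduction]{Brion2}}]\label{brion-thm}
Let $Y$ be a subvariety of a complex flag variety, with desingularization $\varphi:\tilde Y\to Y$. Expand $\sum_i(-1)^i[R^i\varphi_*\cO_{\tilde Y}]$ in the Schubert basis. The coefficient of $[\cO_{Y'}]$ is $(-1)^{\dim Y-\dim Y'}$ times a nonnegative integer.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{pos-thm}]
In types B, C, and D respectively, let $G$ be $SO_{2n+1}$, $Sp_{2n}$, and $SO_{2n}$. Let $\cX$ be $OG(n,2n+1)^2$, the relevant Grassmannian of $\mathbb C^{2n}\oplus\mathbb C$, and the relevant Grassmannian of $\mathbb C^{2n}$. In type C, put the trivial summand in the middle of the reference flag. Then in every type a Borel subgroup $B\subset G$ preserves the Schubert varieties of $\cX$.

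Let $\omega$ be the top of $y$ and let $Y$ be the Schubert variety of $b(\omega)$. For an involution word $(r_1,\dots,r_k)$ of $-y$, consider the multiplication map
\[f:\cZ=P_{r_k}\times^B\cdots\times^BP_{r_1}\times^BY\longrightarrow\cX,\]
and call its image $Y_y$. By the Fact, applied to $G$, the vector $\pi_{r_k}\cdots\pi_{r_1}[b(\omega)]$ is $f_*[\cO_\cZ]$ at $\beta=-1$. At $\beta=0$ it is the cohomology class $f_*[\cZ]$. In type D this shows that $2^{d(\omega)}\bar F_y$ is an effective integral class, and the last claim of the theorem follows from Theorem~\ref{exp-thm}.

In types B and C, extend the word to an involution word for $w_n^C$, and let $\cZ'\to\cX$ be the corresponding map. The two varieties have the same dimension, and the pushforward of $[\cO_{\cZ'}]$ is $F_1=[\cO_\cX]$. So this map is birational. It factors through a map of fiber bundles which is $\cZ\to Y_y$ on each fiber, and therefore $\cZ\to Y_y$ is birational too.

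Schubert varieties have rational singularities, so $\cZ$ does as well. Hence $\bar F_y$ at $\beta=-1$ is the class attached to $Y_y$ in Theorem~\ref{brion-thm}. By homogeneity, the coefficient of $[b]$ in $\bar F_y$ is a nonnegative integer times $\beta^{\deg[b]-\lh(y)}$. The shapes that occur are contained in those of $b(\omega)$, since the operators only remove boxes. Now apply Theorem~\ref{exp-thm}.
\end{proof}

The varieties $Y_y$ also give a geometric meaning to involution Schubert classes. Let $\xi_w\in H^*(G/B)$ be the Schubert class dual to $\overline{BwB}/B$. Recall that the \emph{atoms} of $y$ are the products of its involution words.

\begin{proposition}\label{geom-prop}
In type B or C, let $y\in\I_n$ and let $p$ be a general point of $\cX$. The locus $\{gB:g^{-1}p\in Y_y\}\subseteq G/B$ has class $\sum_w\xi_w$, summed over the atoms of $y$.
\end{proposition}

\begin{proof}
The locus is a general fiber of the surjection $G\times^BY_y\to\cX$, so it is reduced of codimension $\lh(y)$. Let $w$ have a reduced word $(r_1,\dots,r_l)$ with $l=\lh(y)$. The coefficient of $\xi_w$ is the degree of $\overline{BwB}\times^BY_y\to\cX$, which is computed by $\pi_{r_1}\cdots\pi_{r_l}F_y$ at $\beta=0$. By \eqref{rec-eq}, this degree is $1$ if $w$ is an atom and $0$ if not.
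\end{proof}

\section{Flattened words}

This section concerns type D. Theorem~\ref{nc-thm} counts involution words with the weights $2^{-o(a)}$. To count flattened words instead, we determine the fibers of the flattening map.

\begin{lemma}\label{fiber-lem}
Suppose $y\in\I_n$ has no $i$ with $0<i<y(i)$. Then each $a\in\fR(y)$ is the flattening of exactly $2^{o(a)-d(y)}$ involution words for $y$.
\end{lemma}

\begin{proof}
Write $a=(i_1,\dots,i_l)$. Each subset $E\subseteq\{k:i_k=1\}$ determines a sequence $y_0=e,y_1,\dots,y_l$, in which $y_k$ is $y_{k-1}\ltimes t_{i_k}$, conjugated by $t_0$ if $k\in E$. Call $E$ \emph{successful} if each $t_{i_k}$ is an ascent of $y_{k-1}$ and $y_l=y$. Conjugation by $t_0$ fixes $e$, exchanges $t_1$ and $t_{1'}$, and fixes the other generators. So the successful sets are in bijection with the words to be counted: a letter $i_k=1$ is primed when $E$ has an odd number of elements $\geq k$.

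Describe an involution $w\in\I_n$ by its underlying involution $|w|\in S_n$ and a sign on each cycle of $|w|$. A step $w\mapsto w\ltimes t_i$ at an ascent is of one of three kinds:
\begin{itemize}
\item a \emph{birth}, which turns positive fixed points $i,i+1$ into a positive 2-cycle;
\item a \emph{death}, which turns a negative 2-cycle $(i,i+1)$ into two negative fixed points;
\item a \emph{swap}, which conjugates by $t_i$ and carries all signs along.
\end{itemize}
For a swap, the ascent condition involves only the one of $w(i),w(i+1)$ with larger absolute value. That entry must be negative if it is $w(i)$, and positive if it is $w(i+1)$. Thus a swap \emph{prescribes} the sign of exactly one cycle. Conjugation by $t_0$ changes the sign of the 2-cycle containing $1$, if there is one, and has no other effect.

By induction on $k$, the involution $|y_k|$ and the signs of its fixed points are the same for all successful $E$. We can therefore follow each 2-cycle from its birth until its death or the end of the word. Call this history a \emph{strand}. Each birth uses up two positive fixed points, and no other step changes their number. Since $e$ has $n$ or $n-1$ of them and $y$ has $n-\ell_0(y)$, there are $d(y)$ strands.

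For a strand $c$, let $E_c$ be the set of $k$ such that $i_k=1$ and $c$ contains $1$ after step $k$. These sets are disjoint. The sign of $c$ starts positive and changes at the times in $E\cap E_c$. A set $E$ is successful exactly when each strand has the signs prescribed for it by swaps, and is negative at its death or at the end of the word.

We claim that no swap prescribes the sign of $c$ between two consecutive times in $E_c$. When $c$ is the 2-cycle $(p,q)$ of $|w|$ with $p<q$, put
\[\tau(c)=\#\{j<p:|w(j)|<q\}.\]
Steps that do not move $p$ or $q$ leave $\tau(c)$ unchanged. A swap of $p$ with a neighbor $j$ changes $\tau(c)$ if and only if $|w(j)|<q$. A swap of $q$ with a neighbor $j$ changes $\tau(c)$ if and only if $|w(j)|<p$. These are exactly the swaps that prescribe the sign of $c$. In both cases $\tau(c)$ increases when the moving endpoint goes right, which requires $c$ to be negative, and decreases when it goes left, which requires $c$ to be positive.

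Now fix a successful set, which exists by hypothesis. Between consecutive times in $E_c$ the sign of $c$ is constant, so $\tau(c)$ is monotone there. As $\tau(c)=0$ at both times, the claim follows.

Each $E_c$ is nonempty, because $c$ ends with a negative sign. The conditions on $c$ that precede all times in $E_c$ do not depend on $E$, so they always hold. The remaining conditions follow all times in $E_c$. They are consistent and include the final one, so together they say that $|E\cap E_c|$ is odd. We have found $d(y)$ independent parity conditions on a subset of an $o(a)$-element set, as required.
\end{proof}

\begin{theorem}\label{flat-thm}
If $y$ is noncrossing then $|\fR(y)|=|\SYT(\lambda^D(y))|$.
\end{theorem}

\begin{proof}
Let $l=\lh(y)$. By \eqref{coef-eq} and Lemma~\ref{fiber-lem}, the coefficient of $z_1\cdots z_l$ in $\iK^D_y$ is $2^{l-d(y)}|\fR(y)|$. By Theorem~\ref{nc-thm}, it is also $2^{l-d(y)}|\SYT(\lambda^D(y))|$.
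\end{proof}

Theorem~\ref{d-thm} follows by taking $y=w_n^D$ and $y=t_0w_n^D$, whose shapes are given in Example~\ref{top-ex}.

\section{Determinants}

It remains to prove the type D identity in Theorem~\ref{main-thm}. Lemma~\ref{adm-lem} required $\beta=0$ in this type, so we construct a second admissible family. By homogeneity we may assume $\beta=1$. Write $X_i=1+x_i$ and $Z_k=1+z_k$.

Let $\N$ be the ring of sequences $F=(F_r)_{r\geq0}$, where $F_r$ is a complex power series in $z_1,\dots,z_r$ and a fixed finite set of the $x_i$. We require $F$ to be symmetric in the $z$ variables, and to satisfy $F(0,z)=F(z)$ and $F(t,\bar t,z)=F(z)$. As in \cite{BH,IN,KN}, the group $C_\infty$ acts on $\N$: the $t_i$ with $i\geq1$ permute the $x$ variables, and
\[(t_0F)(z;x_1,x_2,\dots)=F(x_1,z;\bar x_1,x_2,\dots).\]
The two conditions on $F$ show that $(t_0-1)F$ is divisible by $x_1$ and that $(t_{1'}-1)F$ is divisible by $x_1\oplus x_2$. Define
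\[\zeta=\prod_kZ_k,\qquad\Phi(U)=\prod_k\frac{UZ_k-1}{U/Z_k-1},\qquad g_p(U)=\prod_{0<q<p}(UX_q-1).\]
Then $\Phi(0)=1$, $\Phi(-1)=\zeta$, and $\Phi(\infty)=\Phi(U)\Phi(1/U)=\zeta^2$. The product $g_p(U)\Phi(U)$ is fixed by $C_{p-1}$.

Write $\int_U$ for $\frac1{2\pi\sqrt{-1}}\oint\frac{dU}U$, taken over a small circle about $U=1$ that encloses every $Z_k$. Different variables use circles of very different radii. For Laurent polynomials $f$ and $g$, set
\[\langle f,g\rangle=\int_U\int_V\frac{f(U)\,g(V)\,\Phi(U)\,\Phi(V)}{(1+U)(UV-1)}.\]
It does not matter which circle is larger, because the residue at $UV=1$ has no pole near $1$. The factor $1/(1+U)$ is modeled on the generating function for $GP$-functions in \cite{HIMN}.

If $y\in D_\infty$ is noncrossing then it has an even number of positive negated points. So $\mu=\mu(y)$ and $\nu=\nu(y)$ have the same number $l$ of parts, and the smallest positive negated point carries the letter $0$. Define
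\[v_y=\det\Bigl[\bigl\langle U^{i-l}g_{\mu_i}(U),\,V^{j-l}g_{\nu_j}(V)\bigr\rangle\Bigr]_{1\leq i,j\leq l}\in\N .\]

\begin{lemma}\label{det-lem}
These vectors are admissible in type D.
\end{lemma}

\begin{proof}
The polynomial $g_p$ is fixed by $t_i$ unless $p=i+1$, and $\pi_ig_{i+1}=g_i$ by \eqref{basic-eq}. If $i+1$ and $i$ are both parts of $\mu$, a row operation replaces $g_{i+1}$ by $-g_i$, and the same holds for $\nu$ and columns. In the situation of (N1), exactly one of $\mu,\nu$ contains $i+1$ but not $i$, as we saw in Lemma~\ref{adm-lem}. So $\pi_i$ acts on just that row or column, and (N1) follows.

For (N3), write $v_y$ as a $2l$-fold integral using Cauchy's determinant
\[\det\Bigl[\frac1{U_iV_j-1}\Bigr]=\frac{\prod_{i<j}(U_i-U_j)(V_i-V_j)}{\prod_{i,j}(U_iV_j-1)}.\]
Give $V=V_l$ the largest circle and $U=U_l$ the next largest. Let $\Omega$ be the integrand for the partitions obtained by deleting $\mu_l$ and $\nu_l$. Then $v_y$ is the integral of $\Omega\cdot I_{\mu_l,\nu_l}$ over the other variables, where
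\[I_{p,q}=\int_U\int_V\frac{g_p(U)g_q(V)\phi(U)\psi(V)}{(1+U)(UV-1)},\]
\[\phi(U)=\Phi(U)\prod_{i<l}\frac{U/U_i-1}{UV_i-1},\qquad\psi(V)=\Phi(V)\prod_{i<l}\frac{V/V_i-1}{U_iV-1}.\]
We have $\phi(0)=\psi(0)=1$, $\phi(\infty)=\psi(\infty)=c_1\zeta^2$, $\phi(-1)=c_2\zeta$, and
\[\kappa:=\phi'(0)=\sum_k(Z_k^{-1}-Z_k)+c_3,\]
where $c_1,c_2,c_3$ do not depend on $x$ or $z$.

Put $\eta=c_1X_1\zeta^2$. Outside the $V$ circle the only poles are $0$ and $\infty$. Hence $\int_Vg_q(V)\psi(V)/(UV-1)$ is $1$ for $q=1$ and is $\eta/U-1$ for $q=2$. Outside the $U$ circle the only poles are $0$, $-1$, and $\infty$. Taking these residues gives
\begin{align*}
I_{1,1}&=-1+c_2\zeta,\\
I_{2,2}&=-1+c_1X_1X_2\zeta^2+\eta\,(\kappa-X_1-X_2-2)+c_2(1+X_1)(1+\eta)\zeta .
\end{align*}

If $y(1)=1$, then all parts of $\mu$ and $\nu$ exceed $1$, so $t_0v_y=v_y$. If $y(1)=-1$, then $\nu_l=1$ and all other parts exceed $1$. In this case $t_0$ fixes both $\Omega$ and $I_{\mu_l,1}=\int_Ug_{\mu_l}\phi/(1+U)$, so again $t_0v_y=v_y$.

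If $y=\bar1\bar2\cdots$ then $(\mu_l,\nu_l)=(2,1)$ and $\Omega$ is fixed by $C_2$. If $y=1\bar2\bar3\cdots$ then $(\mu_l,\nu_l)=(3,2)$ and $\Omega$ is fixed by $C_3$. Since $\pi_1I_{2,1}=I_{1,1}$ and $\pi_2I_{3,2}=I_{2,2}$, it suffices to show that
\[\pi_{1'}I_{1,1}=1\qquad\text{and}\qquad\pi_2\pi_{1'}\pi_1I_{2,2}=1 .\]
Note that $\pi_sF=-F$ if $sF=F$, and $\pi_sF=0$ if $sF=(1+\alpha_s)F$. As $t_{1'}\zeta=X_1X_2\zeta$, the operator $\pi_{1'}$ kills $\zeta$ and $X_1^2\zeta^3$. This gives the first identity. The operator $\pi_1$ kills every $X_1\zeta^j$, and both $\kappa-X_1-X_2$ and $X_1X_2\zeta^2$ are fixed by $C_2$. Since $\pi_1$ and $\pi_{1'}$ commute, we get $\pi_{1'}\pi_1I_{2,2}=-1+c_1X_1X_2\zeta^2$. Applying $\pi_2$ leaves $1$.
\end{proof}

\begin{proposition}\label{det-prop}
If $y\in D_\infty$ is noncrossing then $\iK^D_y|_{\beta=1}=v_y|_{x=0}$.
\end{proposition}

\begin{proof}
Let $(F_y)$ be the extension from Proposition~\ref{ext-prop}, and let $\epsilon(F)$ be the constant term of $F$. Shrinking the circles in proportion to $x$ and $z$ shows that the $(i,j)$ entry of the determinant $v_y$ vanishes at the origin to order at least $\mu_i+\nu_j-1$. So $v_y$ vanishes to order at least $|\lambda^D(y)|=\lh(y)$. Each $\pi_s$ lowers the order by at most one. Descending from the top, we conclude that $\epsilon(F_y)=0$ for every $y\neq1$, while $F_1=1$.

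If $y\in D_n$ then $F_y$ involves no $x_i$ with $i>n$. Lemma~\ref{taylor-lem}(b) therefore says that, at $x=0$, applying $\sX(z)$ to $F_y$ adjoins $z$ to the list of symmetric variables. Iterating gives $\epsilon(\sX(z_1)\cdots\sX(z_r)F_y)=F_y(z_1,\dots,z_r;0)$, and Lemma~\ref{taylor-lem}(a) completes the proof.
\end{proof}

The last step is a $K$-theoretic form of the classical argument expressing certain Schur $S$-functions as squares of Schur $Q$-functions; compare \cite[\S III.8]{Macdonald}.

\begin{proof}[Proof of Theorem~\ref{main-thm} in type D]
For $y=w_n^D$ we have $\nu=\rho_{n-1}$ and $\mu_i=\nu_i+1$. Put $x=0$ and $m_i(U)=U^{i-l}(U-1)^{\nu_i-1}\Phi(U)/(U+1)$. The $(i,j)$ entry of the determinant $v_y$ is
\[\int_U\int_Vm_i(U)m_j(V)\frac{(U-1)(V+1)}{UV-1}=p_ip_j+L_{ij},\]
where
\[p_i=\int_Um_i(U)\qquad\text{and}\qquad L_{ij}=\int_U\int_Vm_i(U)m_j(V)\frac{U-V}{UV-1}.\]
The matrix $L$ is skew-symmetric. Hence $\det(L+pp^T)$ is the square of the Pfaffian of $L$ if $l$ is even, and the square of the Pfaffian of $L$ bordered by $p$ if $l$ is odd. By Schur's Pfaffian identity, in the variables $(U_i-1)/(U_i+1)$, this Pfaffian equals
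\[\int_{U_1}\cdots\int_{U_l}\ \prod_im_i(U_i)\prod_{i<j}\frac{U_i-U_j}{U_iU_j-1}.\]

Evaluate this integral by residues, beginning with the smallest circle. The possible poles at $1/Z_k$ are cancelled by zeros of $\Phi$, so only the points $U_i=Z_{k_i}$ with distinct $k_i$ contribute. The residue of $m_i(U)/U$ at $Z_k$ is
\[Z_k^{i-l}z_k^{\nu_i}\prod_{j\neq k}\frac{z_k\oplus z_j}{z_k\ominus z_j}.\]
The powers $Z_{k_i}^{i-l}$ combine with the last product in the integrand to give
\[(-1)^{\binom l2}\prod_{i<j}\frac{z_{k_j}\ominus z_{k_i}}{z_{k_j}\oplus z_{k_i}}.\]
By \eqref{in-eq}, the Pfaffian is $\pm GP_\nu$. Proposition~\ref{det-prop} now gives $\iK^D_{w_n^D}=(GP_{\rho_{n-1}})^2$.
\end{proof}

\section{Future directions}

\subsection{Combinatorial rules}

The coefficients in Theorem~\ref{pos-thm} can be computed by divided differences, but our proof of their positivity is geometric. We do not have a tableau rule for them, nor explicit bijections for Theorems~\ref{hecke-thm} and \ref{d-thm}.

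\subsection{Hecke words in type D}

For general $\beta$, our type D formulas cover only the noncrossing involutions in $D_n$. We have not determined $\iK^D_y$ for the twisted noncrossing involutions, and the type D part of Theorem~\ref{pos-thm} is proved only at $\beta=0$. A geometric model for the determinants in the previous section might lead to positivity in $K$-theory.

\end{document}
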